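\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\title{Unknown Demand, Bounded Menus:\\
Near-Optimal Allocation under Random-Order Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A request that may keep only a few of its options has to anticipate the rest of the demand. Ahmadian, Cohen and Roghani showed that menus of bounded size preserve a near-maximum bipartite matching when the distribution of every request is known. They asked whether this knowledge can be removed.

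We show that it can, and not only for matching. Let an adversary choose the requests, each with any number of weighted options that use at most $r$ resources, and let the requests arrive in random order. For every $\eps>0$, one pass with irrevocable menus of size $k(r,\eps)$ preserves, in expectation, a $(1-\eps)$ fraction of the optimum of the allocation linear program. Capacities need not be large. The menu rule is learned from an $\eps$ fraction of the stream, and the memory is linear in the solution size, up to the logarithm of the weight range.

In particular, edge-weighted bipartite matching has a one-pass $(1-\eps)$-approximation under random-order vertex arrivals and under unknown i.i.d.\ arrivals. So does fractional matching in randomly ordered hypergraphs of bounded rank. To our knowledge, such a guarantee was previously available only for streams of single edges of a graph.

The proof estimates dual prices that depend on requests yet to arrive, and uses the estimates in a container argument that discards useless options.
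\end{abstract}

\section{Introduction}

Many platforms shortlist before they optimize. A dispatcher keeps a few vehicles for each rider, and a booking system keeps a few itineraries for each traveller. Conflicts are resolved later, among the shortlisted options only. A good shortlist depends on the competition that a request will face, and the platform may have no forecast of that competition.

Ahmadian, Cohen and Roghani~\cite{ACR26a} formalized this two-stage process as \emph{local sparsification}. Each request irrevocably keeps a \emph{menu} of at most $k$ resources, and a maximum matching is then computed on the menus. In~\cite{ACR26b} they proved that a menu size depending only on $\eps$ preserves a $(1-\eps)$ fraction of the expected optimum, provided that the requests are independent and their distributions are known. Their menus come from statistics of an optimal matching, or from simulations of the entire batch.

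Without the distributions, the only evidence is the part of the batch that has already arrived. A small prefix looks very different from the whole. Resources that end up contested may be idle in it, and almost every request that matters is missing from it. The following question is posed, for bipartite matching, at the end of~\cite{ACR26b}.

\begin{question}[Learning the menus]\label{q}
Suppose that the requests arrive in random order, or i.i.d.\ from an unknown distribution. Can a one-pass algorithm with small memory learn, from a short prefix, bounded menus that support a near-optimal allocation?
\end{question}

\paragraph{Our results.}
The answer is yes, for every allocation problem in which an option is a bundle of boundedly many resources.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
For every $r$ and $\eps>0$ there is a finite $k$ with the following property. Given any randomly ordered requests whose options use at most $r$ resources, a one-pass algorithm can keep at most $k$ options per request and preserve, in expectation, a $(1-\eps)$ fraction of the optimal fractional allocation.
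\end{theorem}

The number $k$ does not depend on the number of requests, resources or options, or on the weights. Once the prefix has ended, each request chooses its menu from its own options and a fixed summary of the prefix. The algorithm therefore learns a local menu rule in the sense of~\cite{ACR26b}.

For $r=1$ the linear program is integral, and we obtain a near-optimal edge-weighted bipartite matching. This settles Question~\ref{q}. For larger $r$ the theorem covers hypergraph matching, itineraries with at most $r$ legs, and the configuration program of a combinatorial auction with bundles of size at most $r$. In these cases the benchmark is the linear program. Any rounding algorithm with a guarantee relative to that program keeps its ratio on the menus, up to a factor $1-\eps$.

The result is qualitative, and our $k$ is enormous. For unweighted bipartite matching it is a tower of height $\mathrm{poly}(1/\eps)$, and it grows faster for larger $r$. Rapid growth cannot be avoided entirely. The same constant bounds our memory, and already for single edges ($r=2$) the memory cannot be $O(\exp((1/\eps)^{0.99}))$ times semi-streaming space~\cite{AB21}.

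\paragraph{Related work.}
Menus of size one correspond to online allocation. Under random-order vertex arrivals, \textsc{Ranking} attains the ratio $0.696$ for unweighted matching~\cite{MY11}, and no online algorithm approaches $1$, even with a known i.i.d.\ distribution~\cite{MOS12}. A ratio of $1-\eps$ is possible when every capacity is large~\cite{DH09,AWY14,KRTV14}. Our theorem shows that bounded menus can take the place of large capacities.

In one semi-streaming pass with adversarial order, the optimal ratio is $1-1/e$ for vertex arrivals~\cite{Kap13} and $1/2$ for edge arrivals~\cite{AJX26}. Some assumption on the order is therefore needed. For randomly ordered edges, a line of work starting with~\cite{KMM12} reached $2/3$~\cite{Ber20} and then slightly more~\cite{AB21}. Very recently Farhadi, Hajiaghayi and Mahdavi~\cite{FHM26} obtained $1-\eps$ for maximum-weight matching. This is the closest earlier result. It concerns items that are single edges of a graph, and it does not apply to our setting. Under vertex arrivals a prefix shows no edge of any later request, our budget must hold for each request separately, and our options may be hyperedges. On the other hand, we prove a guarantee in expectation only, and we do not treat integral matching in non-bipartite graphs. Our proof does not use~\cite{FHM26}, and we claim no priority for ingredients that the two arguments may share.

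When distributions are known, sparsification is also studied for graphs with independently realized edges; see~\cite{AKL16,ABGR25,Beh26}. There, as in~\cite{ACR26b}, the algorithm can simulate the future. Ours cannot.

\paragraph{Proof ideas.}
We enlarge the menus in rounds. At any time the current rule defines a sparse hypergraph $H$, most of which belongs to future requests. Its dual prices indicate which options are missing. We cannot compute these prices, but they are close to a local function of $H$, as is familiar for packing programs~\cite{KMW06}. Such a function can be extrapolated from a small sample by polynomial approximation. This idea comes from the estimation of unseen species~\cite{Goo49,WY19}; local statistics of random-order streams were studied in~\cite{MMPS17}.

Each estimate is far too noisy to use alone, but averages over many distant elements are accurate. We use such averages to find either many profitable options or many resources that can be discarded. This step is a statistical version of the container method~\cite{KW82,BMS15,ST15}, run on a greedy sample as in~\cite{LMSV11,Ber20}. It makes only a small amount of progress, which we amplify in the spirit of the weak-oracle boosting of~\cite{BKS23,MS25}. Averaging fails for options that overlap heavily. We handle those by an induction that merges the overlapping parts.

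\section{Random-order allocation model}

\begin{definition}[Allocation instance]
An instance of \emph{bundle size} $r$ has a finite set $V$ of resources and $m$ requests. Each request $i$ has a finite set of \emph{options}. An option is a set $o$ consisting of $i$ and between $1$ and $r$ resources, and it has a weight $w_o>0$. Let $G\ne\varnothing$ be the set of all options. We call requests and resources \emph{elements}, and we put $s:=r+1$.

A \emph{fractional allocation} on $F\subseteq G$ is a vector $x\ge0$ indexed by $F$ with $\sum_{o\ni u}x_o\le1$ for every element $u$. Let $\val(F)$ be the maximum of $\sum_ow_ox_o$, and let $\nu(F)$ be the maximum of $\sum_o x_o$.
\end{definition}

A resource with an integer capacity is represented by that many copies.

\begin{definition}[Menu algorithm]
A \emph{menu algorithm of size $k$} knows $m$ and sees the requests once, in uniformly random order. When a request arrives, the algorithm has read-only access to its options and must irrevocably keep at most $k$ of them. We write $H$ for the set of kept options. Memory includes $H$ and is counted in words. A word holds an identifier, a weight or a random number.\footnote{Our random reals are only compared with one another, so $O_{r,\eps}(\log m)$ bits of each suffice, at the cost of a failure probability of $\eps$.}
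\end{definition}

Conditioned on the multiset of requests, i.i.d.\ arrivals are in uniformly random order. Every guarantee below therefore also holds for an unknown i.i.d.\ distribution.

\section{Universal learning theorem and proof roadmap}

\begin{theorem}[Bounded menus without a prior]\label{thm:main}
For every $r\ge1$ and $\eps\in(0,1)$ there are an integer $k=k(r,\eps)$ and a menu algorithm of size $k$ such that, on every instance of bundle size $r$:
\begin{itemize}
\item[(a)] $\E[\val(H)]\ge(1-\eps)\val(G)$;
\item[(b)] the expected memory is at most $k\,\nu(G)\log_2(2W)$ words, where $W$ is the ratio of the largest weight to the smallest;
\item[(c)] after a prefix of expected length at most $\eps m$, each menu depends only on a fixed summary of the prefix, the options of the request, and its private randomness.
\end{itemize}
\end{theorem}

\begin{corollary}
Let the edges of a weighted bipartite graph be partitioned arbitrarily into stars, and let the stars arrive in random order. One pass that keeps $O_\eps(1)$ edges of each star finds a matching whose expected weight is at least $1-\eps$ times the optimum.
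\end{corollary}

\begin{proof}
Make each star a request and each edge an option with two resources. The constraint of a request is implied by the constraint of its centre. The program is thus the bipartite matching program, which is integral.
\end{proof}

The corollary includes vertex arrivals, edge arrivals, and any mixture of the two. The rest of this section sets up the proof and states its three main lemmas, which are proved in the appendices. Until Appendix~\ref{app:finish} the instance is \emph{normalized}: $|V|=n$ and all weights lie in $(0,1]$. Every fractional allocation then has mass at most $n$, and we aim for a small additive loss $\eta n$.

\subsection{Phases and the retained family.}

A request is \emph{outstanding} if it has not yet arrived. We generate the order in \emph{phases}. In a phase of rate $\delta$, every outstanding request independently draws a uniform \emph{turn} in $[0,1]$ and a coin with heads probability $\delta$. The requests with heads arrive in order of their turns. After the last phase, all other requests arrive in random order. The \emph{duration} of a sequence of phases is the sum of their rates.

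By symmetry, the resulting order is uniform, and it is independent of the phase lengths and of the sorted turn values. The algorithm can therefore generate these quantities itself. The turns of a request in the phases that it missed are drawn when it arrives, since they affect nothing that the algorithm sees before then. For the analysis, the \emph{history} at a phase boundary consists of all turns and coins of the earlier phases.

The \emph{retained family} $H$ is a union of \emph{layers}. A layer is a set of options of requests that are outstanding when it is created. It comes with a stored rule from which each request, on arrival, computes its own options in the layer. Options are labelled by the first layer that contains them. The algorithm stores every option of $H$ whose request has arrived. Note that $H$ is determined by the history, although the algorithm has seen only a small part of it.

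\begin{definition}[Sparsity]
For an integer $L\ge1$, a random family $H$ is \emph{$L$-sparse} if every request always has at most $L$ options in $H$, and
\[
\E\sum_{v\in V}\exp\bigl(\deg_H(v)/L\bigr)\le 2n .
\]
\end{definition}

Since $e^x\ge1+x+x^2/2$ for $x\ge0$, an $L$-sparse family satisfies
\begin{equation}\label{eq:moments}
\E|H|\le\E\sum_{v\in V}\deg_H(v)\le Ln,\qquad \E\sum_{v\in V}\deg_H(v)^2\le2L^2n .
\end{equation}
By convexity, the union of an $L$-sparse and an $L'$-sparse family is $(L+L')$-sparse.

\subsection{Local prices and their estimates.}

Two elements are adjacent in $H$ if they lie in a common option of $H$. For a set $X$ of elements and an integer $R\ge1$, let $\Ball_R(X;H)$ be the set of options of $H$ that contain an element at distance less than $R$ from $X$. Let $\Delta(X)$ be the largest $H$-degree of an element within distance $2R$ of $X$.

A \emph{price vector} $\varphi$ assigns a nonnegative number to each element. Put $\varphi(o):=\sum_{u\in o}\varphi_u$, and let $\val_\varphi(F)$ be the optimum on $F$ with weights $w_o-\varphi(o)$. This function of $F$ is monotone, subadditive, and at most $n$. We call $\varphi$ \emph{$R$-local in $H$} if $\varphi_u\in[0,1]$ is obtained by applying a known rule to $u$ and the labelled family $\Ball_R(\{u\};H)$. Because of the labels, such a vector remains $R$-local when layers are added.

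\begin{lemma}[Estimation]\label{lem:est}
For all $r,R$ and $\lambda,\xi,\delta\in(0,1)$ there is $\Gamma$ with the following property. Let $H$ be the retained family at some boundary, and let $X$ be a known set of at most $s$ elements. Let $f\in[0,1]$ be a known function of $X$ and $\Ball_R(X;H)$. From any later phase of rate $\delta$, the algorithm can compute a number $Z$ such that, conditional on the history before that phase,
\[
|\E[Z]-f|\le\xi e^{\lambda\Delta(X)},\qquad |Z|\le\Gamma e^{\lambda\Delta(X)},
\]
and $Z$ depends only on the coins of requests that have an option in $\Ball_R(X;H)$.
\end{lemma}

The proof is in Appendix~\ref{app:est}. The factor $e^{\lambda\Delta}$ lets us work without a bound on the maximum degree.

\subsection{Dimension, and a weak and a strong guarantee.}

At a given boundary, a nonempty set of elements is \emph{registered} if one of the following holds:
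\begin{itemize}
\item it is a singleton;
\item it is contained in an option of $H$ whose request has arrived;
\item it contains a request and is contained in an option of $H$.
\end{itemize}
The \emph{dimension} of an option is the least $\rho$ such that the option can be partitioned into $\rho+1$ registered sets. It is at most $r$, and it never increases with time. On arrival, a request can determine the registered subsets of its options at every earlier boundary.

Consider the following situation at a boundary. The retained family $H$ is $L$-sparse. The price vector $\varphi$ is $R$-local in $H$, with $\E\|\varphi\|_1\le Kn$. At this or an earlier boundary the retained family $H_0$ was $L_0$-sparse, and $\cF$ is the set of options that had dimension at most $\rho$ there. A \emph{procedure} runs further phases and adds layers, ending with a family $H'\supseteq H$. Let $\cF^+$ consist of the options in $\cF$ whose requests are outstanding when it ends. For fixed $r$ we consider two statements.

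\begin{itemize}
\item[$(\mathrm W_\rho)$] For all $L_0,K,\eta>0$ there is $C$ such that, for all $L,R,\tau>0$, there are $L'$ and a procedure of duration at most $\tau$ for which $H'$ is $L'$-sparse and
\[
\E[\val_\varphi(\cF^+)]\le C\,\E[\val_\varphi(H')]+\eta n .
\]
\item[$(\mathrm S_\rho)$] The same holds with $C=1$.
\end{itemize}

In both statements, $L'$ and the schedule of phases depend only on the listed parameters. They do not depend on $n$ or on the instance. The order of the quantifiers is essential: $C$ may not depend on $L$, $R$ or $\tau$.

\subsection{Amplifying the weak guarantee.}

\begin{lemma}[Amplification]\label{lem:boost}
$(\mathrm W_\rho)$ implies $(\mathrm S_\rho)$.
\end{lemma}

We add to $\varphi$ a local approximation of the regularized dual optimum of the current family, and apply $(\mathrm W_\rho)$. If the family is far from optimal, the new options force the dual optimum to move. By strong convexity this can happen only a bounded number of times. The families get denser in each round, but the number of rounds depends only on $r$, $\eta$ and $C$. See Appendix~\ref{app:boost}.

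\subsection{Containers and the reduction of dimension.}

\begin{lemma}[Containers]\label{lem:cont}
For $1\le\rho\le r$, $(\mathrm S_{\rho-1})$ implies $(\mathrm W_\rho)$.
\end{lemma}

For intuition take $r=1$. Each request shortlists up to $b$ resources that are not yet overused. Consider the resources that are shortlisted by many requests of low price. We can identify them, because this count averages many noisy estimates. If many of these resources are cheap, the shortlists contain a large profitable allocation. Otherwise we can discard all of them at little cost and start again. Each repetition discards a constant fraction of the resources, so the process ends. At that point few low-priced requests fill their shortlists, and the others have kept nearly everything that matters.

For larger $r$ we apply this argument to one position of the bundle at a time. The averages concentrate if any two sampled options share at most one part. We enforce this condition. An option rejected because of it has two parts inside a retained option, so its dimension drops and $(\mathrm S_{\rho-1})$ handles it. See Appendix~\ref{app:cont}.

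\subsection{Closing the induction.}

\begin{proposition}[Additive guarantee]\label{prop:add}
For all $r$ and $\eta\in(0,1)$ there are $L$ and a procedure of duration at most $\eta$ that, on every normalized instance, produces an $L$-sparse family $H$ with $\E[\val(H)]\ge\val(G)-2\eta n$.
\end{proposition}

\begin{proof}
An option of dimension zero is contained in an option of $H_0$ that has the same request. Those belonging to outstanding requests therefore form a $2^rL_0$-sparse layer, and adding this layer proves $(\mathrm S_0)$. Lemmas~\ref{lem:boost} and~\ref{lem:cont} now give $(\mathrm S_r)$ by induction.

Apply $(\mathrm S_r)$ with $H=H_0=\varnothing$, $\varphi=0$ and $\tau=\eta$, so that $\cF=G$. Each request is outstanding at the end with probability at least $1-\eta$. Restricting an optimal allocation to these requests gives $\E[\val(\cF^+)]\ge\val(G)-\eta n$.
\end{proof}

Appendix~\ref{app:finish} removes the normalization while keeping the menus bounded. This proves Theorem~\ref{thm:main}.

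\section{Conclusion}

Under random-order arrivals, bounded menus need neither a demand forecast nor large capacities. A short prefix suffices to learn them, for every allocation program with bounded bundles.

The main remaining question is the size of $k$. With known distributions, \cite{ACR26b} gives a doubly exponential bound for bipartite matching, whereas ours is a tower. We do not know how much of this gap is inherent for vertex arrivals. A second question is whether the theorem extends to options that consume arbitrary fractions of their resources, as in budgeted allocation.

\appendix

\section{Estimating local quantities}\label{app:est}

We first record a standard polynomial. For $\lambda',\zeta\in(0,1]$ let $d=\lceil2/(\lambda'\zeta)\rceil$, let $T_d$ be the Chebyshev polynomial of degree $d$, and put
\[
Q(j):=\frac{T_d\bigl(1-\lambda'(j-1)/(2d)\bigr)}{T_d\bigl(1+\lambda'/(2d)\bigr)} .
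\]
For $t\ge0$ we have $|T_d(1-t)|\le\max\{1,(2t)^d\}\le e^{2dt}$. Since $T_d$ is convex on $[1,\infty)$ and $T_d'(1)=d^2$, the denominator is at least $d\lambda'/2\ge1/\zeta$. Hence
\begin{equation}\label{eq:Q}
Q(0)=1,\qquad |Q(j)|\le\zeta e^{\lambda'j}\quad\text{for all } j\ge1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Write $\mathcal B:=\Ball_R(X;H)$ and $\Delta:=\Delta(X)$. The size of $\mathcal B$ is bounded by a polynomial in $\Delta$ that depends only on $r$ and $R$. Put $D:=\lceil\lambda^{-1}\ln(2/\xi)\rceil$.

\paragraph{A polynomial approximation.}
For a family $A$, let $I(A)$ be the set of elements at distance less than $R$ from $X$ in $A$. Call $A$ a \emph{candidate} if $\Ball_R(X;A)=A$ and every element of $I(A)$ has degree at most $D$ in $A$. Then $|A|,|I(A)|\le a$ for some $a=a(r,R,D)$.

Every candidate $A\subseteq H$ is contained in $\mathcal B$. By induction on the distance from $X$, it equals $\mathcal B$ exactly when $\deg_H(u)=\deg_A(u)$ for all $u\in I(A)$. The number of candidates in $H$ is at most $(1+|\mathcal B|)^a\le C_0e^{\lambda\Delta/2}$, where $C_0=C_0(r,R,D,\lambda)\ge1$.

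Take $Q$ as in~\eqref{eq:Q} with $\lambda'=\lambda/(2a)$ and $\zeta=\xi/(2C_0)$. Write $f(A)$ for the value of the given function on the ball $A$, and define
\[
P(F):=\sum_{\text{candidates }A\subseteq F}f(A)\prod_{u\in I(A)}Q\bigl(\deg_F(u)-\deg_A(u)\bigr).
\]
In $P(H)$, every term with $A\ne\mathcal B$ has absolute value at most $\zeta e^{\lambda\Delta/2}$. If $\mathcal B$ is a candidate, its term equals $f$. If it is not, then $\Delta>D$, and so $f\le1\le\frac\xi2e^{\lambda\Delta}$. In both cases
\[
|P(H)-f|\le\xi e^{\lambda\Delta}.
\]

\paragraph{An unbiased estimate of the polynomial.}
On subfamilies $F\subseteq H$, the function $P$ is a polynomial of degree at most $a':=a(1+\deg Q)$ in the indicators $\mathbf 1\{o\in F\}$, $o\in\mathcal B$. Its multilinear coefficients are
\[
p(F):=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}P(F').
\]
They vanish unless $F\subseteq\mathcal B$ and $|F|\le a'$, and $P(H)=\sum_{F\subseteq H}p(F)$. Each $p(F)$ can be computed from $F$ alone, and it is bounded in terms of the parameters.

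Let $Z:=\sum_Fp(F)\,\delta^{-j(F)}$. The sum is over the sets $F\subseteq H$ with $|F|\le a'$ whose requests have all arrived by the end of the phase, and $j(F)$ counts those requests that arrived during the phase. All these options are stored. A set with $j$ outstanding requests at the start of the phase enters the sum with probability $\delta^j$. Thus $\E[Z]=P(H)$. Finally, $|Z|$ is at most a constant times $(1+|\mathcal B|)^{a'}$, which is at most $\Gamma e^{\lambda\Delta}$ for a suitable $\Gamma$.
\end{proof}

\section{Regularized prices and amplification}\label{app:boost}

Fix $\varphi$ and $\alpha\in(0,1/2]$. For a family $F$ and a vector $y$ with one coordinate in $[0,1]$ for each element, define
\[
\Psi_F(y):=\sum_u\Bigl(y_u+\frac\alpha2y_u^2\Bigr)+2\sum_{o\in F}\bigl(w_o-\varphi(o)-y(o)\bigr)_+ .
\]
This function is $\alpha$-strongly convex. Let $y^F$ be its minimizer and $\Psi^*_F$ its minimum.

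\begin{lemma}\label{lem:dual}
For all families $F\subseteq F'$ and all $y$:
\begin{itemize}
\item[(i)] $\Psi^*_F\le(1+\alpha/2)\val_\varphi(F)$;
\item[(ii)] $\Psi^*_{F'}\ge\Psi^*_F+\frac\alpha2\|y^{F'}-y^F\|_2^2$;
\item[(iii)] $\val_{\varphi+y}(F)\le\sqrt{sn}\,\|y^F-y\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), evaluate $\Psi_F$ at an optimal dual solution for $\val_\varphi(F)$. Its coordinates may be taken in $[0,1]$. Part (ii) follows from $\Psi_{F'}\ge\Psi_F$ and strong convexity.

For (iii), note first that $y^F(o)\ge w_o-\varphi(o)$ for all $o\in F$. Otherwise every coordinate of $y^F$ in $o$ is below $1$, and raising one of them decreases $\Psi_F$ at rate at least $2-(1+\alpha)>0$. Now let $x$ be a fractional allocation on $F$, with load $\ell_u\le1$ at $u$. Then
\[
\sum_ox_o\bigl(w_o-\varphi(o)-y(o)\bigr)\le\sum_u\ell_u(y^F_u-y_u),
\qquad \sum_u\ell_u^2\le\sum_u\ell_u\le sn,
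\]
and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{lemma}[Local near-minimizer]\label{lem:local}
Let $H$ be $L$-sparse, let $\varphi$ be $R$-local in $H$, and let $\xi>0$. There is a vector $y$ that is $R'$-local in $H$, with $R'=R'(r,L,R,\xi)$, such that $\E[\Psi_H(y)-\Psi^*_H]\le\xi n$.
\end{lemma}

\begin{proof}
For $D\ge L$, let $H_D$ consist of the options of $H$ whose elements all have degree at most $D$. By~\eqref{eq:moments}, $\E|H\setminus H_D|\le2L^2n/D$.

Run $J$ steps of projected subgradient descent on $\Psi_{H_D}$, starting from zero, with step size $1/((2D+2)\sqrt J)$. Let $y$ be the average iterate. Only the at most $s|H|$ coordinates that occur in $H_D$ can become nonzero, and each coordinate of a subgradient has absolute value at most $2D+2$. The standard bound for subgradient descent gives
\[
\Psi_{H_D}(y)-\Psi^*_{H_D}\le s|H|(2D+2)/\sqrt J .
\]
Since $\Psi_{H_D}\le\Psi_H\le\Psi_{H_D}+2|H\setminus H_D|$, the expected gap for $H$ is at most $sLn(2D+2)/\sqrt J+4L^2n/D$. Choose first $D$ and then $J$ to make this at most $\xi n$. Each step reads only adjacent elements, so $y$ is local with radius $R+O(J)$.
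\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Assume $\eta<1$ and put $\alpha:=\eta/2$. Let $C$ be the constant of $(\mathrm W_\rho)$ for the parameters $L_0$, $K+2$ and $\eta/4$. Choose an integer $T$ and $\xi>0$ with
\begin{equation}\label{eq:T}
\xi+C\sqrt s\Bigl(\sqrt{8/(\eta T)}+\sqrt{4\xi/\eta}\Bigr)\le\eta/2 .
\end{equation}

Start from $H_1:=H$. In round $t=1,\dots,T$, let $y_t$ be given by Lemma~\ref{lem:local} for $H_t$, and put $\varphi_t:=\min\{1,\varphi+y_t\}$ coordinatewise. Weights are at most $1$, so $\val_{\varphi_t}=\val_{\varphi+y_t}$. By Lemma~\ref{lem:dual}(i),
\begin{equation}\label{eq:cost}
\E\|y_t\|_1\le\E[\Psi_{H_t}(y_t)]\le\E[\val_\varphi(H_t)]+(\eta/4+\xi)n\le2n .
\end{equation}
We may therefore apply $(\mathrm W_\rho)$ to the same family $\cF$, with prices $\varphi_t$ and duration $\tau/T$. Call the result $H_{t+1}$. The sparsity and the radius grow with $t$, but they are bounded in terms of the parameters, and $C$ does not change.

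Let $H':=H_{T+1}$, and let $\cF^+$ refer to the end of round $T$. For every $t$ we have $\val_\varphi(\cF^+)\le\|y_t\|_1+\val_{\varphi_t}(\cF^+)$. Combining this with \eqref{eq:cost}, $(\mathrm W_\rho)$ and Lemma~\ref{lem:dual}(iii) gives
\[
\E[\val_\varphi(\cF^+)]\le\E[\val_\varphi(H')]+\Bigl(\frac\eta2+\xi\Bigr)n
+C\sqrt{sn}\;\E\Bigl[\|y^{H_{t+1}}-y^{H_t}\|_2+\|y^{H_t}-y_t\|_2\Bigr].
\]
By strong convexity, $\E\|y^{H_t}-y_t\|_2\le\sqrt{4\xi n/\eta}$. By Lemma~\ref{lem:dual}(i) and (ii), $\sum_t\|y^{H_{t+1}}-y^{H_t}\|_2^2\le8n/\eta$. Averaging over $t$ and using~\eqref{eq:T} proves $(\mathrm S_\rho)$.
\end{proof}

\section{The container procedure}\label{app:cont}

We prove Lemma~\ref{lem:cont}, assuming $\eta<1$. Throughout, $H$ is the retained family at the start of the procedure. Balls, distances and $\Delta$ refer to $H$, and $\varphi$ is fixed by the history at that time.

\subsection{Heads, handles and types}

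In this subsection, registered sets and dimensions refer to the boundary of $H_0$. For every option $o$ of dimension exactly $\rho$, fix by a canonical rule a partition into registered sets $h_0(o),\dots,h_\rho(o)$, where $h_0(o)$ contains the request. We call $h_0(o)$ the \emph{head} of $o$ and the other sets its \emph{handles}. Both are called \emph{parts}. Handles are tagged with their position in $\{1,\dots,\rho\}$, so handles at different positions are distinct.

Let $N$ be the number of tagged registered sets of resources, and let $N_v$ be the number that contain $v$. Then
\begin{equation}\label{eq:N}
N_v\le r\bigl(1+2^r\deg_{H_0}(v)\bigr),\qquad \E[N]\le r(1+2^rL_0)n .
\end{equation}

Put $\gamma:=1/\lceil4(s+1)/\eta\rceil$. A \emph{type} $\sigma$ consists of an index $j\le1+2^rL_0$ and thresholds $\sigma_0,\dots,\sigma_\rho\in\{\gamma,2\gamma,\dots,1\}$. Let $S$ be the number of types. Let $\cF_\sigma$ consist of the options of dimension $\rho$ such that
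\begin{itemize}
\item the head is the $j$th registered set containing the request, in a canonical order, and
\item $w_o\ge\gamma+\sum_l\sigma_l$.
\end{itemize}
Within one type, each request has a single head.

A part $h$ at position $l$ is \emph{cheap} if $\varphi(h)\le\sigma_l$. An option of $\cF_\sigma$ is \emph{good} if all its parts are cheap. A good option has $w_o-\varphi(o)\ge\gamma$. Conversely, every option of dimension $\rho$ with $w_o-\varphi(o)\ge(s+1)\gamma$ is good for some type. To see this, round the price of each part up to a positive multiple of $\gamma$.

Let $U$ be the number of requests that have an option in $\cF_\sigma$ and whose head is not cheap. Such a request either has $\varphi_i>\gamma$ or has an option in $H_0$. Hence $\E[U]\le(K/\gamma+L_0)n$.

\subsection{Parameters and procedure}

Define
\begin{gather*}
\eta':=\frac\eta{12S},\qquad N_0:=\frac{r(1+2^rL_0)}{\eta'},\qquad
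\Lambda:=\Bigl\lceil\frac{r(K/\gamma+L_0)}{\eta'}\Bigr\rceil,\\
\theta_1:=\frac{\eta'}{(r+\Lambda)(1+N_0)},\qquad
\theta_{l+1}:=\frac{\eta'\theta_l^2}{rN_0(1+N_0)},\qquad
q:=\lfloor N_0/\theta_\rho\rfloor+1 .
\end{gather*}
These numbers depend only on $r,\rho,L_0,K,\eta$. Let $\delta\le\min\{1/\Lambda,\tau/(4qS)\}$ be the reciprocal of an integer. Let $b$ be a large multiple of $1/\delta$, chosen last, and put $c:=\Lambda\delta b\le b$.

We treat the types one after another. For each type we start with no \emph{dead} handles and perform $q$ steps. A step consists of two phases of rate $\delta$.

\paragraph{Selection phase of step $t$.}
Initially no option is \emph{committed}. At its turn, every outstanding request scans its options in $\cF_\sigma$. It \emph{selects} an option unless
\begin{itemize}
\item[(R1)] the option has a dead handle;
\item[(R2)] the option has a \emph{full} handle, meaning a handle of $c$ committed options;
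\item[(R3)] the request has already selected $b$ options; or
\item[(R4)] the option shares a handle with an option already selected by this request, or shares two handles with a committed option.
\end{itemize}
If the coin of the request is heads, its selected options become committed.

Let $\bar B_t$ be the set of all selected options, and let $B_t\subseteq\bar B_t$ be the committed ones. We add $\bar B_t$ as a layer. Its rule consists of the dead handles and of $B_t$ with its turns. A later request draws its turn for this phase and replays the selection. In $B_t$, every handle lies in at most $c$ options, every head lies in at most $b$, and any two options share at most one part.

\paragraph{Estimation phase of step $t$.}
For a handle $h$ at position $l$, let
\[
d_t(h):=\frac1c\,\bigl|\{o\in B_t:\ h_l(o)=h,\text{ and }h_0(o),\dots,h_{l-1}(o)\text{ are cheap}\}\bigr|\in[0,1].
\]
For each $o\in B_t$ with $h_l(o)=h$, estimate the indicator of this cheapness condition by Lemma~\ref{lem:est}. Use $X=h_0(o)\cup\dots\cup h_{l-1}(o)$, $\lambda=1/(6L)$, and a precision $\xi$ chosen below. Let $\hat d_t(h)$ be the sum of these estimates divided by $c$, and put
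\[
D_{t,l}:=\{h\text{ at position }l:\ \hat d_t(h)\ge\theta_l\}.
\]
If $|D_{t,l}|\ge\theta_ln$ for some $l$, take the largest such $l$ and declare the handles in $D_{t,l}$ dead. Otherwise do nothing.

\paragraph{Final call.}
After all types have been treated, let $\cF'$ be the set of options that now have dimension at most $\rho-1$. Apply $(\mathrm S_{\rho-1})$ to $\cF'$ with the same $\varphi$, accuracy $\eta/4$ and duration $\tau/2$. The result is $H'$. The total duration is at most $\tau$.

\subsection{The selected layers are sparse}

Fix a type. Probabilities in a selection phase are conditioned on the earlier history and on the turns of that phase. The selection of a request is then determined before its coin is tossed.

\begin{lemma}\label{lem:sparse}
Each $\bar B_t$ is $L_1$-sparse for some $L_1$ that depends only on the parameters. Moreover,
\[
\E\sum_{v\in V}\deg_{\bar B_t}(v)^2\le C_2b^2n,\qquad\text{where }C_2=C_2(r,L_0,\Lambda)\ge1.
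\]
\end{lemma}

\begin{proof}
Let $Y_h$ be the number of requests that select an option with handle $h$. Once $c$ of them have had heads, $h$ is full. So $Y_h$ is stochastically dominated by a sum of $c$ independent geometric variables of mean $1/\delta$. In particular, $\E[Y_h^2]\le2c^2/\delta^2=2\Lambda^2b^2$.

At most $\deg_{H_0}(v)$ requests have $v$ in their head. Therefore
\[
\deg_{\bar B_t}(v)\le b\deg_{H_0}(v)+\sum_{h\ni v}Y_h .
\]
The conditional second moment is at most $2b^2\deg_{H_0}(v)^2+4N_v^2\Lambda^2b^2$. Summing over $v$ and using \eqref{eq:moments} and \eqref{eq:N} gives the second claim.

For the first claim, let $Y_v$ count the requests that select an option with a handle containing $v$. In the same way, $Y_v$ is dominated by a sum of $cN_v$ geometric variables. For $0\le z\le\delta/2$, each of these has moment generating function at most $1/(1-z/\delta)\le e^{2z/\delta}$. We also have $\deg_{\bar B_t}(v)\le b\deg_{H_0}(v)+bY_v$. So for $L_1\ge2b/\delta$,
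\[
\E\bigl[\exp(\deg_{\bar B_t}(v)/L_1)\bigm|\text{history}\bigr]\le\exp\bigl(A_1(1+\deg_{H_0}(v))/L_1\bigr),
\]
where $A_1$ depends only on $r,b,c,\delta$. For $L_1\ge A_1L_0$, Jensen's inequality bounds the expected sum over $v$ by $e^{A_1/L_1}2^{A_1L_0/L_1}n$. This is at most $2n$ when $L_1$ is large. Each request selects at most $b\le L_1$ options.
\end{proof}

Thus the final call is legitimate, and $H'$ is $L'$-sparse for some $L'$ that depends only on the parameters.

\subsection{The errors are small}

Let $P$ be the set of options of $\cF_\sigma$ with a cheap head, and let $P'$ be its complement in $\cF_\sigma$. Define
\[
\err_t:=\sum_h|\hat d_t(h)-d_t(h)|+\frac1c\sum_{F\in\{P,P'\}}\Bigl||B_t\cap F|-\delta|\bar B_t\cap F|\Bigr| .
\]

\begin{lemma}\label{lem:err}
For every $\zeta>0$, we can choose $\xi$ and then $b$, in terms of $\zeta$ and the other parameters, so that $\E[\err_t]\le\zeta n$.
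\end{lemma}

\begin{proof}
\emph{Sampling error.} Let $F$ be a set of options fixed before the selection phase. Let $z_i\le N$ be the number of options in $F$ that request $i$ selects, and let $\chi_i$ be its coin. The sum $\sum_iz_i(\chi_i-\delta)$ is a martingale in turn order. In particular,
\begin{equation}\label{eq:mean}
\E|B_t\cap F|=\delta\,\E|\bar B_t\cap F| .
\end{equation}
Its conditional variance is at most $\delta N\,\E\sum_iz_i=N\,\E|B_t\cap F|\le cN^2$. The second term of $\err_t$ therefore has expectation at most $2\E[N]/\sqrt c$.

\emph{A moment bound.} We claim that
\begin{equation}\label{eq:expo}
\E\sum_{o\in B_t}e^{3\lambda\Delta(o)}\le A_2bn,\qquad A_2=A_2(r,L,R).
\end{equation}
The value $\Delta(o)$ is the largest value of $\Delta(h)$ over the parts $h$ of $o$. If the request has no option in $H$, its head is an isolated singleton and can be ignored. Every part lies in at most $b$ options of $B_t$. It is thus enough to bound $\E\sum_he^{3\lambda\Delta(h)}$, where $h$ ranges over all handles and over the heads of requests that occur in $H$.

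Charge $h$ to an element $u$ of maximum degree within distance $2R$ of it. All elements on a shortest path from $h$ to $u$ have degree at most $\deg_H(u)$. An element $u'$ lies in at most $s(1+2^r\deg_H(u'))$ parts. So the number of parts charged to $u$ is bounded by a polynomial in $\deg_H(u)$. Since $3\lambda=1/(2L)$, the sum is at most a constant times $\sum_ue^{\deg_H(u)/L}$, taken over the resources and the requests of $H$. This has expectation at most $(2+eL)n$, which proves~\eqref{eq:expo}.

\emph{Estimation error.} By Lemma~\ref{lem:est} and~\eqref{eq:expo}, the biases of all the $\hat d_t(h)$ add up, in expectation, to at most
\[
r\xi A_2bn/c=r\xi A_2n/(\Lambda\delta).
\]
Choose $\xi$ to make this at most $\zeta n/2$. This choice does not involve $b$, and it fixes $\Gamma$.

Fix a handle $h$, and let $Z_o$ be the estimates that make up $\hat d_t(h)$. Given the history, $Z_o$ and $Z_{o'}$ are independent unless their sets $X$ are within distance $2R$. In that case $o'$ has a part other than $h$ within distance $2R$ of $o$. Different options $o'$ give different such parts, because they already share $h$. So the number of these $o'$ is polynomial in $\Delta(o)$, and it is at most $A_3e^{\lambda\Delta(o)}$ for some $A_3=A_3(r,L,R)$. Hence
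\[
\Var\bigl(\hat d_t(h)\bigm|\text{history}\bigr)\le\frac{A_3\Gamma^2}{c^2}\sum_{o\in B_t:\ h\text{ is a handle of }o}e^{3\lambda\Delta(o)} .
\]
By Cauchy--Schwarz and~\eqref{eq:expo}, the standard deviations add up, in expectation, to at most
\[
\frac{\Gamma}{c}\sqrt{\E[N]\cdot rA_2A_3bn}.
\]
Recall that $c=\Lambda\delta b$ and use~\eqref{eq:N}. This bound and the sampling error are both $O(n/\sqrt b)$, with a constant that is independent of $b$ and $n$. A large $b$ finishes the proof.
\end{proof}

\subsection{Few good options are lost}

Let $\mathcal L_\sigma$ be the set of good options of $\cF_\sigma$ that are not in $\cF'$ and whose requests are outstanding at the end. For $0\le l\le\rho$, put
\[
e_{t,l}:=\frac1c\,\bigl|\{o\in B_t:\ h_0(o),\dots,h_l(o)\text{ are cheap}\}\bigr| .
\]
The sum of $d_t(h)$ over all handles at position $l$ is $e_{t,l-1}$. The sum over the cheap ones is $e_{t,l}$.

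\begin{lemma}\label{lem:lost}
Let $C_1:=2/\theta_\rho+2(r+\Lambda)$. Whenever $N\le N_0n$,
\[
\val_\varphi(\mathcal L_\sigma)\le2\eta'n+\frac{rU}\Lambda+C_1\sum_{t=1}^q(e_{t,\rho}+\err_t).
\]
\end{lemma}

\begin{proof}
The definition of $D_{t,l}$ gives two facts:
\begin{align}
|\{h\in D_{t,l}:h\text{ is cheap}\}|&\le(e_{t,l}+\err_t)/\theta_l,\label{eq:cheap}\\
|D_{t,l}|<\theta_ln\ &\Longrightarrow\ e_{t,l-1}\le\theta_l(1+N_0)n+\err_t .\label{eq:small}
\end{align}

\emph{Cheap dead handles.} A dead handle occurs in no later $B_t$, so it is never declared dead again. Hence handles at position $l$ are declared dead in at most $N_0/\theta_l$ steps. If $l<\rho$, then in each such step \eqref{eq:small} applies to position $l+1$. By~\eqref{eq:cheap}, the number of cheap handles that die in the step is at most
\[
\bigl(\theta_{l+1}(1+N_0)n+2\err_t\bigr)/\theta_l .
\]
Over all steps for position $l$, the first terms add up to at most $N_0(1+N_0)\theta_{l+1}n/\theta_l^2=\eta'n/r$. For $l=\rho$ we use~\eqref{eq:cheap} directly. The number of cheap dead handles is therefore at most
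\begin{equation}\label{eq:dead}
\eta'n+\frac2{\theta_\rho}\sum_t(e_{t,\rho}+\err_t).
\end{equation}

\emph{A quiet step.} Every step that kills handles kills at least $\theta_\rho n$ of them, and $q>N_0/\theta_\rho$. So in some step $t$ no handle dies. By~\eqref{eq:small}, this step has $e_{t,0}\le\theta_1(1+N_0)n+\err_t$.

In this step, the number of requests that have a cheap head and select $b$ options is at most $|\bar B_t\cap P|/b\le\Lambda(e_{t,0}+\err_t)$. Since $|\bar B_t\cap P'|\le bU$, the number of full handles is at most $r|B_t|/c\le r(e_{t,0}+U/\Lambda+\err_t)$. By the choice of $\theta_1$, these two numbers add up to at most
\begin{equation}\label{eq:full}
\eta'n+\frac{rU}\Lambda+2(r+\Lambda)\err_t .
\end{equation}

\emph{Covering $\mathcal L_\sigma$.} Every $o\in\mathcal L_\sigma$ was scanned in the quiet step. It was not selected, since it would then have dimension zero. Suppose it was rejected by (R4). Then either its head and one handle lie in a retained option of the same request, or two of its handles lie in a committed option. In both cases the union of two of its parts is registered at the time of the final call. This gives $o\in\cF'$, a contradiction.

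So $o$ was rejected by (R1), (R2) or (R3). As $o$ is good, it has a part that is counted in~\eqref{eq:dead} or~\eqref{eq:full}. In a fractional allocation, the options that contain a given part have total mass at most $1$. Adding \eqref{eq:dead} and \eqref{eq:full} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
It remains to bound $e_{t,\rho}$. Put $\mu:=C_1qC_2/\eta'$. From the good options of $\bar B_t$, remove those that contain a resource of $\bar B_t$-degree above $\mu b$. At most $\sum_v\deg_{\bar B_t}(v)^2/(\mu b)$ options are removed. Giving mass $1/(\mu b)$ to each remaining option yields a fractional allocation on $H'$, in which every option has $w_o-\varphi(o)\ge\gamma$. By~\eqref{eq:mean} and Lemma~\ref{lem:sparse},
\[
\E[e_{t,\rho}]=\frac{\E|\{o\in\bar B_t:o\text{ is good}\}|}{\Lambda b}
\le\frac{\mu}{\Lambda\gamma}\,\E[\val_\varphi(H')]+\frac{\eta'n}{C_1q}.
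\]

Apply Lemma~\ref{lem:err} with $\zeta=\eta'/(C_1q)$. We have $\E[rU/\Lambda]\le\eta'n$, and $\Pr[N>N_0n]\le\eta'$ by~\eqref{eq:N}. On the event $N>N_0n$ we use the bound $\val_\varphi\le n$. Lemma~\ref{lem:lost} now gives
\[
\E[\val_\varphi(\mathcal L_\sigma)]\le6\eta'n+\frac{C_1q\mu}{\Lambda\gamma}\,\E[\val_\varphi(H')].
\]

Every option of $\cF^+$ lies in $\cF'^+$, or lies in some $\mathcal L_\sigma$, or has $w_o-\varphi(o)<(s+1)\gamma\le\eta/4$. By subadditivity and the guarantee of the final call,
\[
\E[\val_\varphi(\cF^+)]\le\Bigl(1+\frac{SC_1q\mu}{\Lambda\gamma}\Bigr)\E[\val_\varphi(H')]+\Bigl(\frac\eta4+6S\eta'+\frac\eta4\Bigr)n .
\]
The last term equals $\eta n$. The first coefficient does not depend on $L$, $R$, $\tau$, $\delta$ or $b$. This is $(\mathrm W_\rho)$.
\end{proof}

\section{Removing the normalization and completing the proof}\label{app:finish}

We use the weight groups of Gupta and Peng~\cite{GP13} and the vertex hashing of~\cite{AKL16}, adapted to fractional allocations. A pruning step then makes the menu size independent of the weight range. Assume that $1/\eps\ge4$ is an integer. We prove the theorem with $9\eps$ in place of $\eps$.

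\paragraph{Weight groups.}
Put $\beta:=s/\eps$ and $M:=\beta^{1/\eps}$. Class $j$ consists of the options with weight in $[\beta^j,\beta^{j+1})$. Discard the classes in one uniformly random residue class modulo $1/\eps$. The remaining classes form groups $G_g$ of consecutive classes. The weights in $G_g$ lie in $[\beta W_{g-1},W_g)$, where $W_g=MW_{g-1}$. Each option survives with probability $1-\eps$, so $\E\sum_g\val(G_g)\ge(1-\eps)\val(G)$.

For any families $F_g\subseteq G_g$ we have
\begin{equation}\label{eq:combine}
\val\Bigl(\bigcup_gF_g\Bigr)\ge(1-2\eps)\sum_g\val(F_g).
\end{equation}
To prove this, take optimal allocations $x^g$ on the families $F_g$. Let $\ell_g(u)$ be the load of $x^g$ at $u$, and let $\ell_{>g}(u):=\sum_{g'>g}\ell_{g'}(u)$. Multiply $x^g_o$ by $(1-\sum_{u\in o}\ell_{>g}(u))_+$. The combined load at $u$ is at most $\sum_g\min\{\ell_g(u),(1-\ell_{>g}(u))_+\}\le1$. The weight lost is at most
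\[
\sum_gW_g\sum_u\ell_{>g}(u)\le s\sum_{g'}\|x^{g'}\|_1\sum_{g<g'}W_g\le\frac{2s}\beta\sum_{g'}\val(F_{g'}),
\]
which gives~\eqref{eq:combine}. Write $\nu_g:=\nu(G_g)$. From now on, sums over $g$ are over nonempty groups. By~\eqref{eq:combine},
\[
\sum_gW_g\nu_g\le M\sum_g\val(G_g)\le2M\val(G).
\]

\paragraph{Estimating the scale.}
Begin with one phase of rate $\eps$, whose requests receive empty menus. For each group, greedily build a maximal family of disjoint options from this phase. Let $\mu_g\le\nu_g$ be its size. Put $A:=4s^3/\eps^4$, and let $n_g$ be the least power of two that is at least $A(\mu_g+1)$. A nonempty group has $\nu_g\ge1$, so $n_g\le4A\nu_g$. Hence
\begin{equation}\label{eq:scale}
\sum_gW_gn_g\le8AM\val(G).
\end{equation}

We claim that $n_g\ge s^2\nu_g/\eps^2$ with probability at least $1-\eps$. This is immediate if $\nu_g\le4/\eps^2$. Otherwise fix an allocation of mass $\nu_g$ on $G_g$. Its mass on the requests of the first phase has mean $\eps\nu_g$ and variance at most $\eps\nu_g$. By Chebyshev's inequality, this mass is at least $\eps\nu_g/2$ with probability at least $1-\eps$. By maximality it is at most $s\mu_g$, and the claim follows.

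\paragraph{Hashing the resources.}
Hash the resources into $n_g$ buckets with a pairwise independent function. One function, truncated to $\log_2n_g$ bits, serves all groups. Replace each bundle by its set of buckets. If options of one request coincide, keep the heaviest. Every allocation on the hashed options is feasible for the original options.

Conversely, fix an optimal allocation $x$ on $G_g$. For a resource $v$, the expected load of the other resources in its bucket is at most $r\nu_g/n_g$. Delete an option if its request arrived in the first phase, or if this foreign load exceeds $\eps$ at one of its resources. By the claim above and Markov's inequality, each option is deleted with probability at most $3\eps$. Afterwards every bucket has load at most $1+\eps$. So the hashed instance on the outstanding requests has expected value at least $(1-4\eps)\val(G_g)$.

\paragraph{Running the groups.}
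Apply Proposition~\ref{prop:add} to each hashed group, with weights divided by $W_g$, with $n=n_g$, and with $\eta:=\eps/(16AM)$. The schedule of phases and the sparsity $L$ are the same for all groups, so the groups can run in parallel. A group from which no option has been seen needs no memory.

Let $H_g$ be the family retained for group $g$, viewed as a set of original options. By~\eqref{eq:scale}, the additive losses total at most $\eps\val(G)$. With~\eqref{eq:combine} we obtain
\[
\E\Bigl[\val\Bigl(\bigcup_gH_g\Bigr)\Bigr]\ge(1-2\eps)\bigl((1-4\eps)(1-\eps)-\eps\bigr)\val(G)\ge(1-8\eps)\val(G).
\]

\paragraph{Pruning the menus.}
Put $J:=\lceil\log_2(8AML/\eps)\rceil$. The menu of a request consists of its retained options in the $J$ heaviest groups in which it has any. It has at most $JL$ options. The other retained options may be stored for the learning phases, but they are not part of the output.

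Suppose that a request has an option pruned, and let $g$ be the heaviest group in which it retains an option. All its pruned options have weight at most $2^{-J}W_g$, and any allocation gives them total mass at most $1$. By \eqref{eq:moments} and \eqref{eq:scale}, the expected loss from pruning is at most
\[
2^{-J}\,\E\sum_gW_g|H_g|\le2^{-J}L\cdot8AM\val(G)\le\eps\val(G).
\]
This proves part (a) of Theorem~\ref{thm:main}.

For each group the algorithm stores the greedy family, the retained options with their labels and turns, and the dead handles. Every dead handle is part of a stored option. The estimates are computed by enumerating sets of bounded size. So a group needs $O_{r,\eps}(\nu_g)$ words in expectation, and there are $O(\log(2W))$ nonempty groups. This proves (b) for a suitable $k\ge JL$.

The phases have total duration at most $2\eps$, so they contain at most $2\eps m$ requests in expectation. No rule changes after they end. A later request uses only the stored rules, its own options and its own turns. This proves (c). \qed

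\paragraph{Where the tower comes from.}
For $r=1$ and unit weights, the weight groups are unnecessary and $\eta$ is polynomial in $\eps$. The constant $C$ in $(\mathrm W_1)$ and the number of rounds $T$ are then polynomial in $1/\eps$. Within one round, the radius, the bound $\Gamma$ and the list size $b$ are each bounded by a fixed number of exponentials in $1/\eps$ and the previous sparsity. After $T$ rounds this gives a tower of height $\mathrm{poly}(1/\eps)$. For larger $r$, each round contains a complete amplification for the next lower dimension, so the bound grows much faster.

\end{document}
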